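\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Generalized Tsirelson's bound for arbitrarily many pairs from uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell experiment with unbiased binary outcomes is specified by its correlation function $E(\Theta)$. Here we prove a generalized Tsirelson bound that covers every correlation Bell expression and every adaptive use of any number of pairs. For each $0<\gamma\le1$ we identify a class of sources for which an expression with quantum maximum ${\cal T}$ and algebraic maximum ${\cal A}$ cannot exceed $2^{m/2}{\cal T}^{\gamma}{\cal A}^{1-\gamma}$ after $m$ bits of communication. The exponent $\gamma$ is optimal. These classes contain parity symmetric functions, arbitrarily close to $-\cos\Theta$, that exceed a Tsirelson bound by any prescribed factor and yet leave the communication complexity of the inner product linear. We also show that if $E(0)=-1$, generalized information causality holds exactly when $E$ is quantum. By contrast, for any fixed message length there are monotonic non-quantum functions, with $E(0)$ arbitrarily close to $-1$, that obey the original principle with unlimited pairs. Whether one such function can serve for all message lengths remains open.
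\end{abstract}

\maketitle

In a Bell experiment \cite{Bell} two distant observers, Alice and Bob, each receive one particle of a pair, orient their detectors at angles $x$ and $y$, and record signs $A$ and $B$. When the signs are unbiased and only the relative angle $\Theta=x-y$ matters, the source is described by
\begin{equation}
\label{box}
P(A,B|x,y)=\tfrac14\left[1+AB\,E(x-y)\right].
\end{equation}
The singlet state gives $E_0(\Theta)=-\cos\Theta$, which has the parity symmetries
\begin{equation}
\label{parity}
E(-\Theta)=E(\Theta),\qquad E(\pi-\Theta)=-E(\Theta).
\end{equation}
A correlation Bell expression is a finite sum $\sum_{s,t}G_{st}C_{st}$, where $C_{st}$ is the correlation between the answers to questions $s$ and $t$. Its Tsirelson bound \cite{Tsirelson} and its algebraic bound are
\begin{equation}
{\cal T}(G)=\max\sum_{s,t}G_{st}\,\xi_s\cdot\zeta_t,\qquad
{\cal A}(G)=\sum_{s,t}|G_{st}|,
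\end{equation}
where the maximum is over real vectors of Euclidean length at most one. For the CHSH expression \cite{CHSH} these bounds are $2\sqrt2$ and $4$.

Oaknin \cite{Oaknin} studied the space ${\cal H}$ of differentiable functions that obey (\ref{parity}), increase strictly on $[0,\pi]$ and have $E(0)=-1$. Under a convexity assumption he bounded the CHSH value of one pair by $4|E(\pi/4)|$, and he proposed a hidden variable model for these functions. In that model one response depends on $\Theta$, and hence on both orientations, so the model is not local in Bell's sense. This leaves open which sources can exceed a Tsirelson bound while respecting a principle stronger than no-signalling \cite{PR}.

Two such principles are non-trivial communication complexity \cite{vanDam,Brassard} and information causality \cite{Pawlowski,Miklin}. The latter fixes the quantum correlators for two settings per party \cite{GM}. Neither singles out quantum theory \cite{AQ,PW}, but the examples known to us for unlimited pairs and unlimited inputs respect every bound ${\cal T}(G)$. Closest to our work, Bagci and Oikonomou \cite{BO} showed that information causality allows arbitrarily large violations of ${\cal T}(G)$ if the number of pairs is limited in advance, and they asked what happens under unlimited reuse. In this paper we obtain bounds that do not depend on the number of pairs.

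We fix $1<p\le2$ and put
\begin{equation}
q=\frac{p}{p-1},\qquad c=p-1=\frac1{q-1},\qquad \gamma=\frac2q .
\end{equation}
We write $|u|_p=(\sum_i|u_i|^p)^{1/p}$. A source has \emph{strength} $\kappa>0$ if, for every finite set of orientations, there are real vectors and a real matrix $K$ with
\begin{equation}
\label{strength}
E(x-y)=u_x\cdot Kw_y,\qquad |u_x|_p,\,|w_y|_p\le1,\qquad |Kw|_q\le\kappa|w|_p\ \ \forall w .
\end{equation}
In particular $|E|\le\kappa$. For $p=2$ and $\kappa=1$ this is Tsirelson's characterization of quantum correlations.

In a \emph{protocol} the parties receive $s$ and $t$, and they share randomness and any finite number $N$ of independent pairs. Each chooses adaptively which particle to measure next and at what angle. They exchange at most $m$ bits, in any number of rounds, and each outputs a sign. Our main result is that \emph{if the source has strength $\kappa\le c$, then every protocol and every $G$ satisfy}
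\begin{equation}
\label{main}
\Big|\sum_{s,t}G_{st}C_{st}\Big|\le 2^{m/2}\,{\cal T}(G)^{\gamma}\,{\cal A}(G)^{1-\gamma}.
\end{equation}

For $p=2$ and $m=0$ this is the Tsirelson bound. For the inner product of $n$-bit strings, $G_{st}=4^{-n}(-1)^{s\cdot t}$, we have ${\cal A}=1$ and ${\cal T}=2^{-n/2}$. Computing it with probability $(1+\varepsilon)/2$ therefore requires
\begin{equation}
\label{IP}
m\ge\gamma n-2\log_2(1/\varepsilon)
\end{equation}
bits, however many pairs are used.

To prove (\ref{main}) we first consider deterministic strategies without communication, called \emph{wirings}. We may assume that all $N$ particles are measured. Alice's orientations $x_k(A)$ and her output $\alpha(A)$, which we allow to be any real number, are then functions of her record $A\in\{\pm1\}^N$. Each $x_k$ depends only on the signs she has seen before measuring particle $k$. Bob has $y_k(B)$ and $\beta(B)$, and his order of measurement may differ from hers. Each record is uniform, and their joint law is \cite{BG,PB}
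\begin{equation}
\label{joint}
4^{-N}\prod_k\left[1+A_kB_k\,E\big(x_k(A)-y_k(B)\big)\right].
\end{equation}
Brackets will denote uniform averages over a record, and $\|\alpha\|_r=\av{|\alpha|^r}^{1/r}$. For $S\subseteq\{1,\dots,N\}$ we define
\begin{equation}
\hat\alpha_S=\Big\langle\alpha(A)\bigotimes_{k\in S}A_ku_{x_k(A)}\Big\rangle,\qquad
\hat\beta_S=\Big\langle\beta(B)\bigotimes_{k\in S}B_kw_{y_k(B)}\Big\rangle .
\end{equation}
Expanding the product (\ref{joint}) gives
\begin{equation}
\label{expand}
\EE[\alpha\beta]=\sum_S\hat\alpha_S\cdot K^{\otimes S}\hat\beta_S .
\end{equation}
Since $p\le q$, Minkowski's inequality implies $|K^{\otimes S}w|_q\le\kappa^{|S|}|w|_p$ \cite{Beckner}.

For a family of tensors $\omega=(\omega_S)$ we introduce the norm
\begin{equation}
\tn{\omega}^2=\sum_Sc^{|S|}\,|\omega_S|_p^2 .
\end{equation}
It is uniformly convex:
\begin{equation}
\label{UC}
\tn{\omega}^2+c\,\tn{\omega'}^2\le
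\left(\tfrac12\tn{\omega+\omega'}^p+\tfrac12\tn{\omega-\omega'}^p\right)^{2/p}.
\end{equation}
For the norm $|\cdot|_p$ this is the inequality of Ball, Carlen and Lieb \cite{BCL}. It passes to any weighted quadratic sum of such norms by the triangle inequality in $\ell_{2/p}$.

The key estimate is that every wiring obeys
\begin{equation}
\label{key}
\tn{\hat\alpha}\le\|\alpha\|_p .
\end{equation}
This is an equality for $N=0$. For larger $N$, suppose that Alice begins with particle $k$ at angle $x$, and let $\alpha^\pm$ be the wirings of the remaining particles that follow $A_k=\pm1$. For $k\notin S$,
\[
\hat\alpha_S=\tfrac12(\hat\alpha^+_S+\hat\alpha^-_S),\qquad
\hat\alpha_{S\cup\{k\}}=u_x\otimes\tfrac12(\hat\alpha^+_S-\hat\alpha^-_S).
\]
Using $|u_x|_p\le1$, then (\ref{UC}), and then induction on $N$, we find
\[
\tn{\hat\alpha}^2\le\tn{\tfrac12(\hat\alpha^++\hat\alpha^-)}^2+c\,\tn{\tfrac12(\hat\alpha^+-\hat\alpha^-)}^2
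\le\left(\tfrac12\|\alpha^+\|_p^p+\tfrac12\|\alpha^-\|_p^p\right)^{2/p},
\]
which is (\ref{key}). The same holds for Bob. Note that $\alpha=1$ saturates (\ref{key}) with its component $S=\emptyset$ alone, so its other components vanish.

The expansion (\ref{expand}) also appears in \cite{BO}, where uniform convexity is applied to Alice's data. Applying it along the wirings themselves is what removes the dependence on $N$. Our induction is an adaptive form of the standard proof of vector-valued hypercontractivity \cite{BRW}. Scalar hypercontractivity under wirings was studied in \cite{BG}.

We now allow communication, splitting the protocol by transcripts as in \cite{LS}. We fix all random choices and pad the transcripts $\sigma$ to length $m$, with $m_A(\sigma)$ bits from Alice and $m_B(\sigma)$ from Bob. In the wiring $\alpha_{s\sigma}$ Alice acts as if Bob's bits were those of $\sigma$. She outputs her final sign if her own bits agree with $\sigma$, and zero otherwise. With $\beta_{t\sigma}$ defined likewise, $C_{st}=\sum_\sigma\EE[\alpha_{s\sigma}\beta_{t\sigma}]$. Moreover,
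\[
\sum_\sigma2^{-m_B(\sigma)}\|\alpha_{s\sigma}\|_2^2=\sum_\sigma2^{-m_A(\sigma)}\|\beta_{t\sigma}\|_2^2=1,
\]
because the terms are the probabilities of the transcripts when the other party is replaced by a fair coin. For $i=(\sigma,S)$ we set
\[
\xi_{si}=2^{-m_B(\sigma)/2}c^{|S|/2}(\hat\alpha_{s\sigma})_S,\qquad
\zeta_{ti}=2^{-m_A(\sigma)/2}c^{-|S|/2}K^{\otimes S}(\hat\beta_{t\sigma})_S .
\]
From (\ref{expand}), (\ref{key}), $\|\cdot\|_p\le\|\cdot\|_2$ and $\kappa\le c$ we obtain
\begin{equation}
\label{factor}
C_{st}=2^{m/2}\sum_i\xi_{si}\cdot\zeta_{ti},\qquad
\sum_i|\xi_{si}|_p^2\le1,\qquad\sum_i|\zeta_{ti}|_q^2\le1 .
\end{equation}

The last step is complex interpolation, in the manner of \cite{Pisier}. We write each nonzero entry of $\xi_{si}$ as $|\xi_{si}|_p\,a$ and replace $a$ by ${\rm sign}(a)|a|^{p(1-\tau/2)}$. We write each nonzero entry of $\zeta_{ti}$ as $|\zeta_{ti}|_q\,b$ and replace $b$ by ${\rm sign}(b)|b|^{q\tau/2}$. Then
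\[
\varphi(\tau)=\sum_{s,t,i}G_{st}\,\xi_{si}(\tau)\cdot\zeta_{ti}(\tau)
\]
is analytic and bounded on $0\le{\rm Re}\,\tau\le1$, and $\tau=\gamma$ returns the original vectors. On ${\rm Re}\,\tau=0$ we have $|\xi_{si}(\tau)|_1=|\xi_{si}|_p$ and $|\zeta_{ti}(\tau)|_\infty\le|\zeta_{ti}|_q$, so $|\varphi|\le{\cal A}(G)$. On ${\rm Re}\,\tau=1$ the vectors $\xi_s(\tau)$ and $\zeta_t(\tau)$ have Euclidean length at most one. Absorbing the phase of $\varphi$ into the $\xi_s$ and separating real and imaginary parts gives $|\varphi|\le{\cal T}(G)$ there. Hadamard's three-lines theorem yields $|\varphi(\gamma)|\le{\cal T}^\gamma{\cal A}^{1-\gamma}$, which proves (\ref{main}).

We turn to information causality. Alice holds data $R=(R_1,\dots,R_n)$ with any joint law on a finite set. She applies a wiring that depends on $R$ and sends a message $Z$ through a channel $W(z|R,A)$. When asked for entry $j$, Bob applies a wiring that depends on $j$ and $Z$, and obtains the record $B^{(j)}$. The generalized principle \cite{Jain,PB} demands that
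\begin{equation}
\label{GIC}
\sum_jI(R_j:Z,B^{(j)}\,|\,R_{<j})\le I(R,A:Z).
\end{equation}
We measure information in nats. Shared and private randomness is counted in the channel input. It can be handed to Bob and conditioned upon, so deterministic wirings suffice.

We first show that \emph{an even function with $E(0)=-1$ obeys (\ref{GIC}) for all protocols if and only if it is quantum}. In particular, the members of ${\cal H}$ allowed by the principle are exactly those of the form
\begin{equation}
\label{rigid}
E(\Theta)=-\sum_{k\ {\rm odd}}a_k\cos k\Theta,\qquad a_k\ge0,\qquad\sum_ka_k=1 .
\end{equation}
The principle thus constrains the entire function, and not only its value at $\pi/4$.

This statement can also be extracted from the single-pair seminorm criterion of \cite{BO}. We give a direct test with one pair and the weak signals of \cite{GM,BO}. Take orientations $x_1,\dots,x_n$ and real numbers $v_1,\dots,v_n$, and put $M_{ij}=-E(x_i-x_j)$, so that $M_{jj}=1$. Let $J$ equal each of $1,\dots,n$ with a small probability $\eta$, and $n+1$ otherwise, with $v_{n+1}=0$ and $x_{n+1}$ arbitrary. Let $R_j$ indicate whether $J=j$. Alice measures at $x_J$ and sends $z=\pm1$ with probability $(1+\varepsilon zAv_J)/2$, while Bob measures at $x_j$.

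The message is independent of $R$, and Bob's sign has conditional mean $-\varepsilon Zv_JM_{Jj}$. A sign of mean $t$ has entropy $\ln2-t^2/2+O(t^4)$. Hence the coefficient of $\varepsilon^2/2$ on the right of (\ref{GIC}) is $\eta\sum_jv_j^2$. In the $j$th term on the left it is
\[
\eta\,\frac{1-j\eta}{1-(j-1)\eta}\Big(v_j-\frac{\eta}{1-j\eta}\sum_{j<i\le n}v_iM_{ij}\Big)^2
=\eta v_j^2-\eta^2\Big(v_j^2+2v_j\sum_{j<i\le n}v_iM_{ij}\Big)+O(\eta^3).
\]
Letting $\varepsilon\to0$ and then $\eta\to0$, we find that (\ref{GIC}) forces $\sum_{i,j}v_iv_jM_{ij}\ge0$. Thus $M$ is a Gram matrix of unit vectors, and $E$ is quantum on every finite set of orientations \cite{Tsirelson}. For $E\in{\cal H}$, Bochner's theorem makes this positivity equivalent to (\ref{rigid}). Conversely, if Bob holds a quantum system $Q$, the left side of (\ref{GIC}) is at most $I(R:Z,Q)=I(R:Z|Q)\le I(R,A,Q:Z)=I(R,A:Z)$.

Without perfect anticorrelation the situation is different. We say that a channel has \emph{contrast} $\Lambda$ if $W(z|R,A)\le\Lambda W(z|R,A')$ for all $z,R,A,A'$. Its alphabet and its dependence on $R$ are unrestricted. We claim that \emph{(\ref{GIC}) holds for any number of pairs, any data and any wirings whenever}
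\begin{equation}
\label{contrast}
\Lambda\kappa\le c^{3/2}.
\end{equation}

For the proof we associate with a wiring of Bob the linear map
\[
F[\omega](B)=\sum_S\omega_S\cdot\bigotimes_{k\in S}B_kKw_{y_k(B)} ,
\]
so that $F[\hat\alpha](B)=\EE[\alpha|B]$. We have $\av{\beta F[\omega]}=\sum_S\omega_S\cdot K^{\otimes S}\hat\beta_S$. For $\kappa\le c$, the estimate (\ref{key}) for $\beta$ and duality give
\begin{equation}
\label{dual}
\|F[\omega]\|_q\le\tn{\omega},\qquad\text{and}\qquad
\|F[\omega]\|_q\le\frac{\kappa}{c}\,\tn{\omega}\quad\text{if }\omega_\emptyset=0 .
\end{equation}
Next, the right side of (\ref{UC}) is at most the mean of the two squared norms, so $\tn{\omega+t\omega'}^2-ct^2\tn{\omega'}^2$ is convex in $t$. The squared norm is differentiable. Comparing $t=1$ with the tangent at $t=0$ and averaging, we get for any random family $X$
\begin{equation}
\label{mart}
\EE\,\tn{X}^2\ge\tn{\EE X}^2+c\,\EE\,\tn{X-\EE X}^2 .
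\end{equation}

After subtracting $I(R:Z)$ from both sides, (\ref{GIC}) reads $\sum_jI(R_j:B^{(j)}|R_{<j},Z)\le I(A:Z|R)$. We condition on $Z=z$. The density of $A$ given $R$, relative to the uniform law, is $\alpha_R=W(z|R,\cdot)/\av{W(z|R,\cdot)}$, and it lies in $[1/\Lambda,\Lambda]$. On this interval the second derivative of $t\ln t$ also lies in $[1/\Lambda,\Lambda]$. The contribution to the right side is therefore
\[
\EE\av{\alpha_R\ln\alpha_R}\ge\frac1{2\Lambda}\,\EE\|\alpha_R-1\|_2^2 .
\]
Consider the martingale $\omega_j=\EE[\,\widehat{\alpha_R-1}\,|R_{\le j}]$, whose empty component vanishes. For request $j$, Bob's densities given $R_{\le j}$ and given $R_{<j}$ are $1+F[\omega_j]$ and $1+F[\omega_{j-1}]$. They are averages of values of the $\alpha_R$, so they lie in the same interval. By (\ref{dual}), (\ref{mart}) and (\ref{key}), the contribution to the left side is at most
\[
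\frac{\Lambda}{2}\,\frac{\kappa^2}{c^2}\sum_j\EE\,\tn{\omega_j-\omega_{j-1}}^2
\le\frac{\Lambda\kappa^2}{2c^3}\,\EE\,\tn{\omega_n}^2
\le\frac{\Lambda\kappa^2}{2c^3}\,\EE\|\alpha_R-1\|_2^2 .
\]
Condition (\ref{contrast}) completes the proof.

A noiseless message generally has infinite contrast and needs a separate argument. This is the original setting of \cite{Pawlowski}, where $R$ is uniform on $\{\pm1\}^n$ and $Z$ consists of $m\ge1$ bits computed from $R$ and $A$. We shall prove that \emph{if $c\le1/(200m)$ and $\kappa\le c^2$, then for any number of pairs, any $n$ and any wirings}
\begin{equation}
\label{OIC}
\sum_jI(R_j:Z,B^{(j)})\le m\ln2 .
\end{equation}

Fix a message $z$ of probability $P=e^{-\ell}>0$. Now let $\alpha_R$ be the indicator of $Z=z$, and let $\EE$ denote the uniform average over $R$. We define
\[
P_R=\av{\alpha_R},\qquad H_z=\EE\,P_R\ln\frac1{P_R},\qquad
g_z=P\sum_jI(R_j:B^{(j)}|Z=z).
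\]
Then $\sum_zH_z=H(Z|R)$, and $H_z\le P\ell$ by concavity. Our aim is the estimate
\begin{equation}
\label{gain}
g_z\le\left(8c\ell+11c\,e^{6c\ell}\right)H_z .
\end{equation}

Let $\delta_j$ be the mean of $R_j$ given $z$. The law of $R$ given $z$ has relative entropy at most $\ell$, so subadditivity of entropy and Pinsker's inequality give $\sum_j\delta_j^2\le2\ell$. Hence at most $8\ell$ entries have $|\delta_j|>1/2$. Given $R$ and $z$, Bob's density is $f_R=F[\hat\alpha_R]/P_R$, and (\ref{key}) and (\ref{dual}) give $\av{f_R^q}\le1/P_R$. By Jensen's inequality,
\[
\av{f_R\ln f_R}\le c\ln\av{f_R^q}\le c\ln(1/P_R).
\]
The average of the left side given $z$ bounds $I(R:B^{(j)}|Z=z)$. Each of these entries therefore contributes at most $cH_z$ to $g_z$, which accounts for the first term in (\ref{gain}).

For an entry with $|\delta_j|\le1/2$, let $f$ be the density of $B^{(j)}$ given $z$, and put
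\[
\chi_R=\widehat{\alpha_R-P_R},\qquad d_j=\frac1PF\big[\EE(R_j-\delta_j)\chi_R\big].
\]
Since $\EE(R_j-\delta_j)P_R=0$, the joint density of $R_j=\pm1$ and $B^{(j)}$ given $z$ is $[(1\pm\delta_j)f\pm d_j]/2$. Relative entropy is bounded by the $\chi^2$ divergence, so
\begin{equation}
\label{chi}
I(R_j:B^{(j)}|Z=z)\le\frac{\langle d_j^2/f\rangle}{1-\delta_j^2}\le\frac43\,\|d_j\|_4^2\,\|1/f\|_2 .
\end{equation}
The induction that gave (\ref{key}), applied to the bits of $R$, shows that
\[
\sum_{U\subseteq\{1,\dots,n\}}c^{|U|}\,\tn{\EE\,\chi_R\textstyle\prod_{j\in U}R_j}^2\le\big(\EE\,\tn{\chi_R}^p\big)^{2/p}.
\]
By (\ref{key}), $\EE\,\tn{\chi_R}^p\le2\,\EE P_R(1-P_R)\le2\min(H_z,P)$. As $2/p=2-\gamma$, the right side above is at most $4H_zP^{1-\gamma}$. We keep the terms with $|U|\le1$ and use (\ref{dual}) with $\kappa/c\le c$ and $q\ge4$:
\begin{equation}
\label{dsum}
\sum_j\|d_j\|_4^2\le\frac{2c^2}{P^2}\Big(\sum_j\tn{\EE R_j\chi_R}^2+2\ell\,\tn{\EE\chi_R}^2\Big)
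\le8c\,(1+2c\ell)\,H_zP^{-1-\gamma}.
\end{equation}

It remains to show that $f$ is rarely small, namely
\begin{equation}
\label{reverse}
\|1/f\|_2\le P^{-\gamma}.
\end{equation}
Let $r=1/(1+\gamma)$. Borell's reverse hypercontractive inequality \cite{Borell} states that, for a uniform sign $B$ and $a\ge|b|$,
\begin{equation}
\label{Borell}
\|a+\kappa bB\|_{-2}\ge\|a+bB\|_r\qquad\text{if }3\kappa^2\le1-r .
\end{equation}
The condition holds because $1-r=2/(q+2)\ge c$. For $b\in[-1/\kappa,1/\kappa]^N$ and a list $y$ of orientations, define
\[
\Phi(b,y)=\EE\Big\langle\alpha_R(A)\prod_k\left[1+A_kb_kE\big(x_k(R,A)-y_k\big)\right]\Big\rangle .
\]
Then $Pf(B)=\Phi(B,y(B))$. The factors are nonnegative, and each has conditional mean one in Alice's order, so $0\le\Phi\le1$. Also, $\Phi$ is affine in $b_k$ and does not depend on $y_k$ when $b_k=0$.

For any function with these properties, let $\nu(\Phi)$ be the infimum of $\|\Phi(B/\kappa,y(B))\|_r$ over Bob's wirings. Since $r<1$, $\nu$ is concave. We show by induction on $N$ that every wiring has $\|\Phi(B,y(B))\|_{-2}\ge\nu(\Phi)$, the case $N=0$ being trivial.

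Suppose that Bob begins with particle $k$ at angle $y_k$, and let $\Phi_\pm$ be the functions obtained by fixing this angle and $b_k=\pm1/\kappa$. The outcome $B_k$ leaves the function $\sum_\pm\frac12(1\pm\kappa B_k)\Phi_\pm$. By induction and concavity, its $(-2)$-mean over the remaining signs is at least $\sum_\pm\frac12(1\pm\kappa B_k)\nu(\Phi_\pm)$. By (\ref{Borell}), the full $(-2)$-mean is then at least $[\frac12\nu(\Phi_+)^r+\frac12\nu(\Phi_-)^r]^{1/r}$. This is at least $\nu(\Phi)$, since any two wirings for $\Phi_\pm$ can be joined after the first measurement. The induction is complete.

For our particular $\Phi$, we have $\Phi^r\ge\Phi$ and $\av{\Phi(B/\kappa,y(B))}=P$ for every wiring. Hence $\nu(\Phi)\ge P^{1+\gamma}$, which is (\ref{reverse}).

By (\ref{chi})--(\ref{reverse}), the entries with $|\delta_j|\le1/2$ contribute at most $\frac{32}3c(1+2c\ell)e^{2\gamma\ell}H_z$ to $g_z$. Since $\gamma\le2c$, this proves (\ref{gain}).

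If $c\ell\le1/10$, (\ref{gain}) gives $g_z\le H_z$. Otherwise $\ell>20m$, and (\ref{gain}) with $H_z\le\ell e^{-\ell}$ gives $g_z\le e^{-\ell/2}$. These rare messages contribute at most $2^me^{-10m}\le4^{-m}$ in total. If there is any such message, Pinsker's inequality gives $m\ln2-H(Z)\ge2(2^{-m}-e^{-20m})^2\ge4^{-m}$. In either case, the independence of the $R_j$ implies
\[
\sum_jI(R_j:Z,B^{(j)})\le I(R:Z)+\sum_zg_z\le I(R:Z)+H(Z|R)+m\ln2-H(Z),
\]
which is (\ref{OIC}).

We now build explicit non-quantum sources to which these results apply. Let $D$ be a power of two. The Rudin--Shapiro signs $\epsilon_0,\dots,\epsilon_{D-1}$ satisfy $|\sum_j\epsilon_je^{ij\Theta}|\le\sqrt{2D}$ for all $\Theta$ \cite{Rudin}. Hence the function
\begin{equation}
\Psi_D(\Theta)=\frac1D\sum_{j=0}^{D-1}\epsilon_j\cos\big[(2D+2j+1)\Theta\big]
\end{equation}
obeys (\ref{parity}) and $|\Psi_D|\le\sqrt{2/D}$.

On the $L=16D$ angles $\phi_l=2\pi l/L$, the circulant matrix $K_{ll'}=\Psi_D(\phi_l-\phi_{l'})$ has eigenvalues in $\{0,\pm8\}$. By the Riesz--Thorin theorem its norm from $\ell_p$ to $\ell_q$ is at most $8^\gamma(2/D)^{(1-\gamma)/2}\le8D^{-(1-\gamma)/2}$. To reach arbitrary orientations we use the Fej\'er kernels ${\cal F}_n(\Theta)=\sum_{|k|<n}(1-|k|/n)e^{ikΘ}\ge0$ and set
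\[
(u_x)_l=\frac1{3L}\,(2{\cal F}_{8D}-{\cal F}_{4D})(x-\phi_l).
\]
Both kernels have mean one on the grid, so $|u_x|_p\le|u_x|_1\le1$. Their combination has Fourier coefficient one for $|k|\le4D$, and its product with a translate of $\Psi_D$ has degree less than $L$. Therefore $\Psi_D(x-y)=9\,u_x\cdot Ku_y$, and
\begin{equation}
\label{example1}
E(\Theta)=\rho\,\Psi_D(\Theta),\qquad\rho=\frac{\kappa}{72}\,D^{(1-\gamma)/2},
\end{equation}
has strength $\kappa$.

Consider the Bell expression $G=2DK/L^2$ on the same grid. Its operator norm is $1/L$, so ${\cal T}(G)\le1$. The mean square of the entries of $K$ is $1/(2D)$, so ${\cal A}(G)\le\sqrt{2D}$, and one pair from the source (\ref{example1}) gives the value $\rho$. For any $p<2$ this value diverges with $D$. With $\kappa=c$ it reaches the bound (\ref{main}) for $m=0$ up to the factor $c/102$, and it shows that $\gamma$ cannot be replaced by any larger exponent. With $c\le1/(200m)$ and $\kappa=\min(c^2,c^{3/2}/\Lambda)$ we obtain arbitrarily large violations by sources that obey both (\ref{GIC}) and (\ref{OIC}), for prescribed $\Lambda$ and $m$.

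Large violations also occur next to the singlet. If $E_1$ and $E_2$ have strengths $\kappa_1$ and $\kappa_2$, their sum has strength $\kappa$ with $\kappa^{p/2}=\kappa_1^{p/2}+\kappa_2^{p/2}$. To see this, take direct sums in (\ref{strength}), with the vectors scaled by $\sqrt{\kappa_i/\kappa}$ and the matrices by $\kappa/\kappa_i$. The vectors $(\cos x,\sin x)$ show that $-V\cos\Theta$ has strength $2^{1-\gamma}V$. Given $0<V<1$, we choose $p<2$ so close to $2$ that $2^{1-\gamma}V<c^{3/2}$. For a small enough $\kappa_2$, independent of $D$, the function
\begin{equation}
\label{example2}
E(\Theta)=-V\cos\Theta+\frac{\kappa_2}{72}\,D^{(1-\gamma)/2}\,\Psi_D(\Theta)
\end{equation}
has strength below $c^{3/2}$. As $D\to\infty$ it converges uniformly to $-V\cos\Theta$, while its value on $G$ diverges. Nevertheless it obeys (\ref{IP}), with $\gamma$ as close to one as we wish. It also obeys (\ref{GIC}) for weak enough channels, so by \cite{Miklin} no wiring of it can exceed $2\sqrt2$ in the CHSH expression.

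Monotonicity can be retained as well. Let $\lambda$ be uniform on the circle and $\mu$ uniform on $[-1/(4D),1/(4D)]$. The local responses ${\rm sign}\cos(x-\lambda)$ and $-{\rm sign}\cos(y-\lambda+\mu)$ have a correlation function $E_{\rm loc}$ that obeys (\ref{parity}), with
\[
E_{\rm loc}(0)=-1+\frac1{4\pi D},\qquad
E_{\rm loc}'(\Theta)=\frac2\pi\,h(\Theta),\qquad h(\Theta)=\min\{1,4D\Theta,4D(\pi-\Theta)\}
\]
on $[0,\pi]$. It is an average of shifted triangle waves, so its $k$th cosine coefficient has modulus at most $1/k^2$. We define
\begin{equation}
\label{example3}
E=(1-\varepsilon)E_{\rm loc}+2\varepsilon\Psi_D,\qquad\varepsilon=\frac1{40\sqrt D}.
\end{equation}
Bernstein's inequality for $\Psi_D'$ and $\Psi_D''$, together with $\Psi_D'(0)=\Psi_D'(\pi)=0$, gives $|\Psi_D'|\le4\sqrt{2D}\,h$. Hence $E'\ge0.3\,h$. Thus $E$ meets all the conditions that define ${\cal H}$, except that $E(0)=-1+O(D^{-1/2})$.

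Separating the frequencies below and above $2D$, we find that the cosine coefficients $e_k$ of $E$ satisfy
\[
\sum_{k<4D}|e_k|\ge(1-\varepsilon)|E_{\rm loc}(0)|+2\varepsilon-2\sum_{k>2D}k^{-2}\ge1+\varepsilon-\frac2D,
\]
which exceeds one for $D>6400$. On a grid of $L>8D$ angles, the expression with entries $2L^{-2}\sum_{k<4D}{\rm sign}(e_k)\cos k(\phi_l-\phi_{l'})$ has operator norm $1/L$ and hence ${\cal T}\le1$. Its value on $E$ tends to the sum above as $L\to\infty$, so $E$ is not quantum.

On the other hand, each pair of (\ref{example3}) can be simulated with shared randomness and at most one pair of the source $2\Psi_D$, whose strength tends to zero for every $p<2$. For any prescribed $\gamma<1$, $\Lambda$ and message length, the function (\ref{example3}) therefore obeys (\ref{main}), (\ref{GIC}) and (\ref{OIC}) once $D$ is large. The tests of bounded contrast that force (\ref{rigid}) thus cease to single out the quantum functions after an arbitrarily small loss of anticorrelation, even when unlimited pairs are allowed.

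The proofs of (\ref{main}), (\ref{contrast}) and (\ref{OIC}) do not require the settings to be angles, so we can compare them directly with \cite{BO}. The source studied there has correlations $b\,(-1)^{x\cdot y}$ on $n$-bit settings, and by Riesz--Thorin it has strength $b\,2^{n/q}$. With $q=\max(n,200m+1)$ and $b=1/(2q^2)$, it obeys (\ref{OIC}) for any number of pairs and exceeds the quantum bias by the factor $2^{n/2}/(2q^2)$. Reference \cite{BO} certifies the factor $n/16$ for up to $2^{n/2}$ pairs, although with no restriction on the message.

In conclusion, non-trivial communication complexity does not imply the Tsirelson bounds of correlation Bell expressions, even up to a constant factor and even in an arbitrarily small neighbourhood of the singlet. Generalized information causality implies all of them when the anticorrelation is perfect. In general the principle does not imply them, however many pairs are used, as long as the contrast in (\ref{GIC}) or the message length in (\ref{OIC}) is bounded in advance. Our sources depend on that bound, so the question of \cite{BO} remains open when both the pairs and the messages are unrestricted. Our examples also need many settings, and they do not decide whether every CHSH value above $2\sqrt2$ makes communication complexity trivial.

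\begin{thebibliography}{99}

\bibitem{Bell} J.~S.~Bell, ``On the Einstein Podolsky Rosen paradox'', Physics {\bf 1964}, 1, 195.

\bibitem{Tsirelson} B.~S.~Tsirelson, ``Quantum generalizations of Bell's inequality'', Lett. Math. Phys. {\bf 1980}, 4, 93; ``Quantum analogues of the Bell inequalities'', J. Sov. Math. {\bf 1987}, 36, 557.

\bibitem{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony and R.~A.~Holt, ``Proposed experiment to test local hidden-variable theories'', Phys. Rev. Lett. {\bf 1969}, 23, 880.

\bibitem{Oaknin} D.~H.~Oaknin, ``Generalized Tsirelson's bound from parity symmetry considerations'', arXiv:2005.11802.

\bibitem{PR} S.~Popescu and D.~Rohrlich, ``Quantum nonlocality as an axiom'', Found. Phys. {\bf 1994}, 24, 379.

\bibitem{vanDam} W.~van Dam, ``Implausible consequences of superstrong nonlocality'', Nat. Comput. {\bf 2013}, 12, 9.

\bibitem{Brassard} G.~Brassard, H.~Buhrman, N.~Linden, A.~A.~M\'ethot, A.~Tapp and F.~Unger, ``Limit on nonlocality in any world in which communication complexity is not trivial'', Phys. Rev. Lett. {\bf 2006}, 96, 250401.

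\bibitem{Pawlowski} M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter and M.~\.Zukowski, ``Information causality as a physical principle'', Nature {\bf 2009}, 461, 1101.

\bibitem{Miklin} N.~Miklin and M.~Paw{\l}owski, ``Information causality without concatenation'', Phys. Rev. Lett. {\bf 2021}, 126, 220403.

\bibitem{GM} M.~Gachechiladze and N.~Miklin, ``Information causality characterizes the set of quantum correlations in the simplest Bell scenario'', arXiv:2609.10508.

\bibitem{AQ} M.~Navascu\'es, Y.~Guryanova, M.~J.~Hoban and A.~Ac\'{\i}n, ``Almost quantum correlations'', Nat. Commun. {\bf 2015}, 6, 6288.

\bibitem{PW} M.~Pompili and M.~Weilenmann, ``Information causality does not single out the set of quantum correlations'', arXiv:2610.06604.

\bibitem{BO} G.~B.~Bagci and T.~Oikonomou, ``Information causality with any fixed number of copies allows unbounded violations of quantum Bell bounds'', arXiv:2612.21109.

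\bibitem{BG} S.~Beigi and A.~Gohari, ``Monotone measures for non-local correlations'', IEEE Trans. Inf. Theory {\bf 2015}, 61, 5185.

\bibitem{PB} M.~Pompili and C.~Budroni, ``Bounding single-copy information causality violations'', arXiv:2610.32783.

\bibitem{Beckner} W.~Beckner, ``Inequalities in Fourier analysis'', Ann. Math. {\bf 1975}, 102, 159.

\bibitem{BCL} K.~Ball, E.~A.~Carlen and E.~H.~Lieb, ``Sharp uniform convexity and smoothness inequalities for trace norms'', Invent. Math. {\bf 1994}, 115, 463.

\bibitem{BRW} A.~Ben-Aroya, O.~Regev and R.~de Wolf, ``A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs'', arXiv:0705.3806.

\bibitem{LS} N.~Linial and A.~Shraibman, ``Lower bounds in communication complexity based on factorization norms'', Random Struct. Algorithms {\bf 2009}, 34, 368.

\bibitem{Pisier} G.~Pisier, ``Complex interpolation between Hilbert, Banach and operator spaces'', Mem. Amer. Math. Soc. {\bf 2010}, 208, no.~978.

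\bibitem{Jain} P.~Jain, M.~Gachechiladze and N.~Miklin, ``Information causality as a tool for bounding the set of quantum correlations'', Phys. Rev. Lett. {\bf 2024}, 133, 160201.

\bibitem{Borell} C.~Borell, ``Positivity improving operators and hypercontractivity'', Math. Z. {\bf 1982}, 180, 225.

\bibitem{Rudin} W.~Rudin, ``Some theorems on Fourier coefficients'', Proc. Amer. Math. Soc. {\bf 1959}, 10, 855.

\end{thebibliography}
\end{document}
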